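\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\ed}{\overset{d}{=}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\BES}{\mathrm{BES}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mL}{\mathbf{L}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mW}{\mathbf{W}}

\begin{document}
\title[Brownian motion reflected in its concave majorant]{The law of Brownian motion reflected in its concave majorant}
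\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the concave majorant of a standard Brownian motion $B$ on $[0,\infty)$. Ouaki and Pitman conjectured that $2K-B$ is a five-dimensional Bessel process. We disprove this conjecture: the two processes have different joint laws at every pair of distinct positive times, and their laws on path space are mutually singular. Moreover, $cK-B$ is Markov only for $c=0$. We identify the law of $2K-B$ through a stochastic differential equation and through an explicit density, and we describe the conditional law of $B$ given $2K-B$. We also show that $(K',K,B)$ becomes Markov when a single binary coordinate is added.
\end{abstract}
\maketitle

\section{Introduction}
The study of the concave majorant of Brownian motion goes back to Groeneboom \cite{gro83} and Pitman \cite{pit83}. Later work includes \cite{cin92,cd01,pitmanross}; see \cite{apru} for random walks and L\'evy processes, and \cite{abramevans,leuridan} for the related Lipschitz minorants. This paper is about the path obtained by reflecting a Brownian motion in its concave majorant.

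Let $B$ be a standard Brownian motion and $K$ the least concave function on $[0,\infty)$ that dominates it. The function $K$ is increasing and piecewise linear. We call its maximal intervals of linearity \emph{faces} and their endpoints \emph{vertices}. The vertices accumulate only at $0$ and $\infty$. Put
\[
X:=2K-B,\qquad Y:=K-B,\qquad I(t):=K(t)-tK'(t),
\]
where $K'$ is the right derivative. Ouaki and Pitman \cite[Proposition 1.2]{op} showed that $(K'(1),I(1),Y(1))$ has density
\begin{equation}\label{f3}
4y(a+b+y)\,\phi(a+b+y),\qquad a,b,y>0,
\end{equation}
with $\phi$ the standard normal density. Hence $X$ has the one-dimensional distributions of a five-dimensional Bessel process $R_5$ started at $0$. The two processes also share their quadratic variation, their invariance under scaling and time inversion, and their infinitesimal behavior given the present position \cite[Section 4]{op}. By Pitman's theorem \cite{pit75}, $2M-B$ is a three-dimensional Bessel process when $M$ is the running maximum of $B$. On this evidence it was conjectured in \cite[Conjecture 1.4]{op} that $X$ has the law of $R_5$. We show that it does not, and we determine the law that it has.

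\begin{notation}
We write $\bar\Phi$ for the standard normal tail, $\chi_d$ for a variable with density proportional to $z^{d-1}\phi(z)$ on $(0,\infty)$, and $\BES^x(3)$ for a three-dimensional Bessel process started at $x$. For $a\ge0$ and $y>0$,
\[
f_{a,y}(t):=y\,t^{-3/2}\phi\big((y-at)/\sqrt t\big),\qquad t>0,
\]
is the density of the first passage time at $y$ of a Brownian motion with drift $a$. For $t>0$, let $G_t\le t<D_t$ be the vertices on either side of $t$, and let
\[
\cH_t:=\sigma\{B(u),K(u),K'(u):0<u\le t\}.
\]

A \emph{piece} is a continuous function $\omega:[0,T]\to\bR$ with $\omega(0)=0$ and $0<T<\infty$. Its \emph{slope} is $a(\omega):=\omega(T)/T$, and its \emph{chord} is $u\mapsto a(\omega)u$. The piece of $X$ on a face $[G,D]$ is $(X(G+u)-X(G))_{0\le u\le D-G}$. For $a>0$, let $Q_a$ be the law of a $\BES^0(3)$ process $R$ run until
\[
T_a:=\inf\{u>0:R(u)=au\},
\]
and define a $\sigma$-finite measure on pieces by
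\[
\nu:=\int_0^\infty Q_a\,\frac{da}{a}.
\]
\end{notation}

\subsection{The $2K-B$ conjecture}
Our first theorem shows that the agreement between $X$ and $R_5$ stops at the one-dimensional distributions.

\begin{thm}\label{main}
Let $0<s<t<\infty$.
\begin{enumerate}
\item[(i)] As $\varepsilon\downarrow0$, the conditional law of $(X(s+u))_{u\ge0}$ given $X(s)\le\varepsilon$ converges weakly to that of $\BES^0(3)$, and
\[
\bE[X(t)^2\mid X(s)\le\varepsilon]\longrightarrow3(t-s).
\]
The corresponding limit for $R_5$ is $5(t-s)$. So $(X(s),X(t))$ and $(R_5(s),R_5(t))$ have different laws.
\item[(ii)] The laws of $X$ and $R_5$ are mutually singular on $[0,t]$ and on $[t,\infty)$. On $[s,t]$ they are mutually absolutely continuous.
\end{enumerate}
\end{thm}

The idea behind (i) is simple. If $X(s)$ is small, then concavity keeps $K$ small for a long time. During that time $X$ is close to $-B$, which is constrained to stay nearly positive.

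Matsumoto and Ogura \cite{mo} proved that $cM-B$ is Markov only for $c\in\{0,1,2\}$. For the concave majorant, only the trivial case remains.

\begin{thm}\label{nonmarkov}
Let $c\in\bR\setminus\{0\}$, and let $J\subset(0,\infty)$ be a nonempty open interval. Then $(cK(t)-B(t))_{t\in J}$ is not a Markov process, even a time-inhomogeneous one.
\end{thm}

We will see that the pieces of $X$ form a Poisson point process with intensity $\nu$. Varying this intensity accounts for the dimension five.

\begin{prop}\label{theta}
For $\theta>0$, let $X_\theta$ be the concatenation, in decreasing order of slope, of the pieces of a Poisson point process with intensity $\theta\nu$, so that $X_1\ed X$. Then $X_\theta(t)\ed\sqrt t\,\chi_{3+2\theta}$ for all $t>0$. The two limits asserted for $X$ in Theorem \ref{main}(i) also hold for $X_\theta$, so $X_\theta$ is not a Bessel process.
\end{prop}

\subsection{Fixed time analysis}
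The results above rest on the following description of $X$.

\begin{thm}\label{sde}
Fix $t>0$, and write $a=K'(t)$, $g=t-G_t$ and $y=Y(t)$. Conditionally on $\cH_t$:
\begin{itemize}
\item $(X(t+u)-K(G_t))_{0\le u\le D_t-t}$ is a $\BES^{y+ag}(3)$ run until it meets the line $u\mapsto a(g+u)$.
\item Independently of this, the later faces have slopes $a_n=aU_1\cdots U_n$, $n\ge1$, where the $U_i$ are independent and uniform on $(0,1)$. Given these slopes, the later pieces of $X$ are independent with laws $Q_{a_n}$.
\end{itemize}
Moreover, there is an $(\cH_t)$-Brownian motion $W$ such that
\begin{equation}\label{eq-sde}
X(t)=W(t)+\int_0^t\frac{du}{X(u)-K(G_u)},\qquad t\ge0.
\end{equation}
\end{thm}

Ouaki and Pitman observed that $(K',K,Y)$ is not Markov, and proved that it becomes Markov when the continuous coordinate $D_t-t$ is added \cite[Theorem 1.5]{op}. Their semigroup involves the convex minorant of a Bessel process with drift. If auxiliary randomization is allowed, a coordinate with two values is enough, and the dynamics are elementary.

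\begin{thm}\label{bit}
Given $B$, mark each face at an independent uniformly distributed time. Let $\xi(t)=1$ if $t$ is earlier than the mark in $[G_t,D_t)$, and $\xi(t)=0$ otherwise. Then
\[
\big(K'(t),K(t),Y(t),\xi(t)\big)_{t>0}
\]
is a time-homogeneous Markov process. On a face of slope $a$ it evolves as follows.
\begin{itemize}
\item While $\xi=1$, the process $Y$ is a diffusion with generator $\frac12\partial_y^2+(\frac1y-a)\partial_y$, and $\xi$ switches to $0$ at rate $a/Y$.
\item While $\xi=0$, the process $Y$ is a Brownian motion with drift $-a$.
\item When $Y$ returns to $0$, the slope is multiplied by an independent uniform variable on $(0,1)$, and $\xi$ is reset to $1$.
\end{itemize}
\end{thm}

\subsection{Fixed slope analysis}
The Brownian path can be recovered from $2M-B$. The question of what is lost in passing to $2K-B$ was raised in \cite[Remark 4.2]{op}. The answer is a choice among polygonal lines.

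A \emph{chain} of a piece $\omega$ is a concave piecewise linear function $k\le\omega$ on $[0,T]$ with finitely many corners, such that $k=\omega$ at $0$, at $T$ and at each corner, and each corner is a time of strict local minimum of $\omega$. For $0<\lambda<\mu$, let $\cC_{\lambda,\mu}(\omega)$ be the set of chains of $\omega$ with all slopes in $(\lambda,\mu)$. Let $\sigma_\mu$ be the almost surely unique time at which $B(t)-\mu t$ is maximal. On the event $\{\sigma_\mu<\sigma_\lambda\}$, whose probability is $1-\lambda/\mu$, let $X_{\lambda,\mu}$ and $K_{\lambda,\mu}$ be the pieces formed by the increments of $X$ and $K$ on $[\sigma_\mu,\sigma_\lambda]$.

\begin{thm}\label{chains}
For every measurable $F\ge0$,
\begin{equation}\label{eq-chains}
\bE\big[F(X_{\lambda,\mu},K_{\lambda,\mu});\ \sigma_\mu<\sigma_\lambda\big]
=\frac\lambda\mu\int\nu(d\omega)\sum_{k\in\cC_{\lambda,\mu}(\omega)}F(\omega,k).
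\end{equation}
Thus $X_{\lambda,\mu}$ has density $(\lambda/\mu)\,\#\cC_{\lambda,\mu}(\omega)$ with respect to $\nu$. Given $X$, $\sigma_\mu$, $\sigma_\lambda$ and the restriction of $K$ to the complement of $(\sigma_\mu,\sigma_\lambda)$, the piece $K_{\lambda,\mu}$ is uniform on the finite set $\cC_{\lambda,\mu}(X_{\lambda,\mu})$. The conditional law of $B$ given $X$ alone is almost surely atomless.
\end{thm}

\section{Fixed time analysis}
We start from Groeneboom's description of the pair $(B,K)$, written in terms of slopes.

\begin{thm}[\cite{gro83}, Theorems 2.1 and 2.2]\label{groeneboom}
The pairs $(a,T)$ of slopes and lengths of the faces of $K$ form a Poisson point process on $(0,\infty)^2$ with intensity $T^{-1/2}\phi(a\sqrt T)\,da\,dT$. Given $K$, the restrictions of $Y$ to the faces are independent Brownian excursions of the corresponding lengths.
\end{thm}

We also use three classical facts about $\BES(3)$; see \cite{wil} and \cite[Chapters VI, VII, XI]{revuzyor}.
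\begin{enumerate}
\item[(B1)] For $x>0$ and a stopping time $T$, the law of $\BES^x(3)$ up to time $T$ has, on $\{T<\infty\}$, density $\omega(T)/x$ with respect to Brownian motion started at $x$ and absorbed at $0$. In particular, for $0<a<x$ the process stays above $a$ with probability $1-a/x$, and given this event it is distributed as $a+\BES^{x-a}(3)$.
\item[(B2)] If $R$ is a $\BES^0(3)$, then so is $(vR(1/v))_{v>0}$. If $y\ge0$ and $R$ is a $\BES^{y/T}(3)$, then $(uR(1/u-1/T))_{0<u\le T}$ is a three-dimensional Bessel bridge from $0$ to $y$ of length $T$. For $y=0$ this is a Brownian excursion.
\item[(B3)] The last passage time $\gamma_a$ of a $\BES^0(3)$ process $R$ at level $a$ has the law of $a^2/\chi_1^2$, and $R(\gamma_a+\cdot)-a$ is a $\BES^0(3)$ independent of $\gamma_a$.
\end{enumerate}

The next lemma uses time inversion in the manner of Pitman \cite{pit83}.

\begin{lem}\label{pieces}
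Under $Q_a$ the length $T$ has density $aT^{-1/2}\phi(a\sqrt T)$, and given $T$ the piece is its chord plus a Brownian excursion of length $T$. Consequently the pieces of $X$ form a Poisson point process $\Pi$ with intensity $\nu$.
\end{lem}

\begin{proof}
Let $R$ be a $\BES^0(3)$ and $\hat R(v)=vR(1/v)$. Since $R(u)/u=\hat R(1/u)$, the time $1/T_a$ is the last passage time of $\hat R$ at $a$. By (B2) and (B3), $T_a\ed\chi_1^2/a^2$, which has the stated density. Also
\[
R(u)-au=u\,\tilde R(1/u-1/T_a),\qquad 0<u\le T_a,
\]
where $\tilde R$ is a $\BES^0(3)$ independent of $T_a$. Given $T_a$, this is a Brownian excursion by (B2). The last assertion follows from Theorem \ref{groeneboom}, because $X=K+Y$.
\end{proof}

Write $\Pi_{>a}$ and $\Pi_{<a}$ for the pieces with slope greater and smaller than $a$. These two collections are independent, and $\sigma_a$ is the total length of $\Pi_{>a}$. From now on we put
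\[
\rho(t):=X(t)-K(G_t),\qquad\text{so that}\qquad Y\le\rho\le X.
\]

\begin{proof}[Proof of Theorem \ref{sde}]
Let $\omega^t$ be the piece of $X$ on $[G_t,D_t]$, and let $R$ be a $\BES^0(3)$ independent of $\Pi$. The Mecke formula \cite[Theorem 4.1]{lastpenrose} gives, for measurable $F\ge0$,
\begin{multline}\label{mecke}
\bE\,F\big(\Pi_{>K'(t)},\omega^t,\Pi_{<K'(t)}\big)\\
=\int_0^\infty\frac{da}a\,\bE\big[F(\Pi_{>a},R|_{[0,T_a]},\Pi_{<a});\ 0\le t-\sigma_a<T_a\big].
\end{multline}
The $\sigma$-field $\cH_t$ is generated by $K'(t)$, $\Pi_{>K'(t)}$ and the restriction of $\omega^t$ to $[0,t-G_t]$. On the right of \eqref{mecke}, the event $\{0\le t-\sigma_a<T_a\}$ is determined by $\Pi_{>a}$ and the path of $R$ up to time $t-\sigma_a$. Condition on $\Pi_{>a}$ and apply the Markov property of $R$ at that time. This proves the first item. It also shows that the later pieces form an independent Poisson point process with intensity $\int_0^aQ_{a'}\,da'/a'$, which is the second item.

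Now fix $s>0$, and condition on $\cH_s$ and on the slopes of all later faces. The increments of $X$ after time $s$ are then a concatenation of the increments of independent $\BES(3)$ processes $R_0,R_1,\dots$, each stopped at a stopping time of its own filtration. On the $n$th of these time intervals, $\rho$ is a time shift of $R_n$. Each process $R_n-R_n(0)-\int_0^\cdot du/R_n(u)$ is a Brownian motion. A concatenation of independent Brownian motions, each stopped at a finite stopping time, is a Brownian motion if its total length is infinite. Therefore
\[
X(t)-X(s)-\int_s^t\frac{du}{\rho(u)},\qquad t\ge s,
\]
is a Brownian motion independent of $\cH_s$. In particular $\bE\int_s^tdu/\rho(u)\le\bE X(t)<\infty$. Letting $s\downarrow0$ gives \eqref{eq-sde}.
\end{proof}

By Brownian scaling, the last bound also shows that $\bE[1/\rho(1)]<\infty$.

\begin{proof}[Proof of Theorem \ref{bit}]
Fix $t>0$, and let $a,g,y$ be as in Theorem \ref{sde}. Let $\mQ_{a,y}$ be the law of a Brownian motion $\eta$ with drift $-a$, started at $y$ and run until its hitting time $T$ of $0$. The mean of $T$ is $y/a$. By Theorem \ref{sde} and (B1), the conditional law of $(Y(t+u))_{0\le u\le D_t-t}$ given $\cH_t$ is
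\[
\frac{a(g+T)}{y+ag}\,\mQ_{a,y}(d\eta).
\]
Let $t+m$ be the mark of the current face. Given $B$, the variable $m$ is uniform on $(-g,T)$. So, given $\cH_t$ and the marks of the earlier faces, the pair $(\eta,m)$ has law
\[
\frac{a}{y+ag}\,\ind_{\{-g<m<T\}}\,\mQ_{a,y}(d\eta)\,dm.
\]
The path of $\xi$ on $[G_t,t]$ reveals either the value of $m\le0$, or only the fact that $m>0$. In the first case $\xi(t)=0$, and $\eta$ has conditional law $\mQ_{a,y}$. In the second case $\xi(t)=1$, and $(\eta,m)$ has conditional law
\begin{equation}\label{state1}
\frac ay\,\ind_{\{0<m<T\}}\,\mQ_{a,y}(d\eta)\,dm.
\end{equation}
Neither law involves $g$ or $t$. The later marked pieces are conditionally independent of $(\eta,m)$, with a law that depends only on $a$. This proves the time-homogeneous Markov property, the second item, and the third.

It remains to identify \eqref{state1}. Given $m$ and the path up to time $m$, the rest of the path has law $\mQ_{a,\eta(m)}$. Integrating over $m>u$ shows that, on $\{m>u\}$, the path up to time $u$ has density $\ind_{\{T>u\}}\eta(u)/y$ with respect to $\mQ_{a,y}$. By (B1) and the Cameron--Martin formula, its density with respect to $\BES^y(3)$ is
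\[
e^{-a(\eta(u)-y)-a^2u/2}=e^{-aV(u)-a^2u/2}\,\exp\Big(-\int_0^u\frac{a}{\eta(v)}\,dv\Big),
\]
where $V$ is the Brownian motion driving the Bessel process. The first factor adds the drift $-a$, by Girsanov's theorem. The second factor is killing at rate $a/\eta$. The same computation applies to a single piece of law $Q_a$ at any positive age, so each new face follows these dynamics from the entrance boundary $y=0$.
\end{proof}

\section{Fixed slope analysis}
The main step towards Theorem \ref{chains} is an identity for cutting a piece in two. We need three measures on paths joining space-time points $P=(s,x)$ and $P'=(s',x')$, where $s<s'$. Put
\[
q(P,P'):=(s'-s)^{-1/2}\phi\big((x'-x)/\sqrt{s'-s}\big).
\]
\begin{itemize}
\item $\mB_{P,P'}$ is $q(P,P')$ times the law of the Brownian bridge from $P$ to $P'$.
\item Let $y$ be the height of $P'$ above the line of slope $a$ through $P$. The measure $\mL^a_{P,P'}$ has mass $y_+q(P,P')/(s'-s)$. Under it, the path is this line plus a three-dimensional Bessel bridge from $0$ to $y$.
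\item Let $y$ be the height of $P$ above the line of slope $a$ through $P'$. The measure $\mA^a_{P,P'}$ has mass $y_+q(P,P')/(s'-s)$. Under it, the path is this line plus a three-dimensional Bessel bridge from $y$ to $0$.
\end{itemize}
We write $*$ for concatenation of paths and for the induced operation on measures. Differentials such as $dP$ denote Lebesgue measure. The following lemma is close to \cite[Lemma 3.3]{op}.

\begin{lem}\label{restrict}
Let $a<a'$. Then $\mL^{a'}_{P,P'}$ is the restriction of $\mL^a_{P,P'}$ to paths above the line of slope $a'$ through $P$. Likewise, $\mA^a_{P,P'}$ is the restriction of $\mA^{a'}_{P,P'}$ to paths above the line of slope $a$ through $P'$.
\end{lem}

\begin{proof}
Subtracting an affine function preserves ratios of masses, so for the first assertion we may take $a=0$, $P=(0,0)$ and $P'=(T,y)$ with $y>0$. By (B2), the normalized measure $\mL^0_{P,P'}$ is the law of $uR(1/u-1/T)$, where $R$ is a $\BES^{y/T}(3)$. This path stays above $a'u$ exactly when $R$ stays above $a'$. By (B1) that event has probability $(y-a'T)_+/y$, which is the ratio of the two masses. Given the event, $R-a'$ is again a $\BES(3)$, and (B2) identifies the conditional law of the path. The second assertion follows by time reversal.
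\end{proof}

We recall two decompositions. The first is the splitting of a Brownian bridge at the space-time location $V$ of its minimum \cite{wil,pitmanyor}:
\begin{equation}\label{minimum}
\mB_{P,P'}=2\int_{(s,s')\times\bR}\mA^0_{P,V}*\mL^0_{V,P'}\;dV.
\end{equation}
For the second, fix $0<r_1<r_2$. Write $O=(0,0)$ and $P_i=(r_i,x_i)$. Let $E=(T,x)$, with $x>0$, be the endpoint of a piece, and let $a=x/T$. Then
\begin{align}
\nu&=2\int\mL^a_{O,P_1}*\mA^a_{P_1,E}\;dx_1\,dE&&\text{on }\{T>r_1\},\label{nu1}\\
\nu&=2\int\mL^a_{O,P_1}*\mB^{+}_{P_1,P_2}*\mA^a_{P_2,E}\;dx_1\,dx_2\,dE&&\text{on }\{T>r_2\},\label{nu2}
\end{align}
where $\mB^+$ is the restriction of $\mB$ to paths above the chord $OE$.

To check these formulas, note that by Lemma \ref{pieces} the endpoint has intensity $T^{-3/2}\phi(a\sqrt T)\,dE$ under $\nu$. A Brownian excursion of length $T$, observed at times $r_1$ and $r_2$, has density
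\[
2\sqrt{2\pi T^3}\;f_{0,y_1}(r_1)\,q^+(y_1,y_2)\,f_{0,y_2}(T-r_2),
\]
where $q^+$ is the transition density over time $r_2-r_1$ of Brownian motion killed at $0$. Given these values it consists of independent Bessel bridges \cite[Chapter XII, Section 4]{revuzyor}. Adding the chord multiplies the product of the three Gaussian factors by $e^{-a^2T/2}=\sqrt{2\pi}\,\phi(a\sqrt T)$. This gives \eqref{nu2}. Omitting the middle factor gives \eqref{nu1}.

For a piece $\omega$ and $0<v<T$, let $\omega_v^-:=\omega|_{[0,v]}$ and $\omega_v^+:=\omega(v+\cdot)-\omega(v)$. Call $v$ a \emph{cut time} if it is a time of strict local minimum of $\omega$, both $\omega_v^-$ and $\omega_v^+$ lie above their chords, and $a(\omega_v^-)>a(\omega_v^+)>0$.

\begin{lem}\label{cut}
For every measurable $F\ge0$,
\[
\int\nu(d\omega)\sum_{v\text{ cut time}}F(\omega_v^-,\omega_v^+)
=\iint\ind_{\{a(\omega_1)>a(\omega_2)\}}F(\omega_1,\omega_2)\,\nu(d\omega_1)\,\nu(d\omega_2).
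\]
\end{lem}

\begin{proof}
View both sides as measures on pieces with a distinguished time $v$. On the right, the piece is $\omega_1*\omega_2$ and $v$ is the length of $\omega_1$. For rationals $0<r_1<r_2$, let $S(r_1,r_2)$ be the set on which $r_1<v<r_2<T$ and $v$ is the unique minimizer of the path on $[r_1,r_2]$.

These countably many sets carry the left measure, by the definition of a cut time. They also carry the right measure. Indeed, the slopes are positive, and by (B2) a Brownian excursion $e$ of length $\ell$ satisfies $e(\ell-u)/u\to\infty$ as $u\downarrow0$. So it is enough to compare the two measures on one set $S(r_1,r_2)$.

Let $V=(v,m)$ be the distinguished point of the graph. Let $a_1$, $a_2$ and $a$ be the slopes of $OV$, $VE$ and $OE$. By \eqref{nu2} and \eqref{minimum}, the left measure on $S(r_1,r_2)$ is
\[
4\int\ind_{\{a_1>a_2>0\}}\;\mL^a_{O,P_1}*\mA^0_{P_1,V}*\mL^0_{V,P_2}*\mA^a_{P_2,E}\;dx_1\,dx_2\,dV\,dE,
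\]
restricted to paths above the broken line $OVE$. This restriction contains the one in $\mB^+$, because $OVE$ lies above $OE$.

We have $a_1>a>a_2>0$. By Lemma \ref{restrict}, the restriction turns the first, third and fourth factors into $\mL^{a_1}_{O,P_1}$, $\mL^{a_2}_{V,P_2}$ and $\mA^{a_2}_{P_2,E}$. It does not affect the second factor, whose paths lie above level $m$ and hence above $OV$. By Lemma \ref{restrict} again, that factor is the restriction of $\mA^{a_1}_{P_1,V}$ to paths above level $m$. So the left measure on $S(r_1,r_2)$ is the restriction to $S(r_1,r_2)$ of
\[
\int\ind_{\{a_1>a_2>0\}}\big(2\,\mL^{a_1}_{O,P_1}*\mA^{a_1}_{P_1,V}\,dx_1\,dV\big)*\big(2\,\mL^{a_2}_{V,P_2}*\mA^{a_2}_{P_2,E}\,dx_2\,dE\big).
\]
Applying \eqref{nu1} to each of the two pieces identifies this with the right measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chains}]
The set of pieces with slope in $(\lambda,\mu)$ has $\nu$-measure $\log(\mu/\lambda)$. By Lemma \ref{pieces}, the left side of \eqref{eq-chains} is $(\lambda/\mu)\sum_{n\ge1}J_n$, where
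\[
J_n:=\int\ind_{\{\mu>a(\omega_1)>\dots>a(\omega_n)>\lambda\}}\,F(\omega_1*\dots*\omega_n,\;k_1*\dots*k_n)\prod_{i=1}^n\nu(d\omega_i)
\]
and $k_i$ is the chord of $\omega_i$. We claim that $J_n$ is the contribution to $\int\nu(d\omega)\sum_kF(\omega,k)$ of the chains with $n$ segments, for all $\lambda$, $\mu$ and $F$.

For $n=1$ this holds because $\nu$-almost every piece lies above its chord. Let $n\ge2$. The first corner $v$ of a chain with $n$ segments is a cut time, since the rest of the chain is concave and so lies above its own chord. Hence the chains in $\cC_{\lambda,\mu}(\omega)$ with $n$ segments correspond bijectively to the pairs formed by
\begin{itemize}
\item a cut time $v$ with $\lambda<a(\omega_v^-)<\mu$, and
\item a chain in $\cC_{\lambda,a(\omega_v^-)}(\omega_v^+)$ with $n-1$ segments.
\end{itemize}
Apply Lemma \ref{cut}, and then the induction hypothesis to the second piece. This proves the claim, and \eqref{eq-chains} follows.

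Taking $F=1$ shows that $\cC_{\lambda,\mu}(\omega)$ is finite for $\nu$-almost every $\omega$. By \eqref{eq-chains}, $K_{\lambda,\mu}$ is uniform on $\cC_{\lambda,\mu}(X_{\lambda,\mu})$ given $X_{\lambda,\mu}$. This remains true given also $\Pi_{>\mu}$ and $\Pi_{<\lambda}$, by independence. That is the conditioning in the statement.

Finally, let $N$ be the number of faces with slope in $(\lambda,\mu)$. It is Poisson with mean $\log(\mu/\lambda)$. Deleting any set of corners of $K_{\lambda,\mu}$ and interpolating linearly gives another element of $\cC_{\lambda,\mu}(X_{\lambda,\mu})$, so there are at least $2^{N-1}$ chains. Therefore any $\sigma(X)$-measurable path $\hat K$ satisfies
\[
\bP[K=\hat K]\le\bE\big[2^{1-N}\big]=2\sqrt{\lambda/\mu}.
\]
Since $\lambda/\mu$ is arbitrary, $\bP[K=\hat K]=0$. Choosing for $\hat K$ a largest atom of the conditional law of $K$ given $X$, when there is one, shows that this law is almost surely atomless. The same is then true for $B=2K-X$.
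\end{proof}

\section{The $2K-B$ conjecture}
We first compare $X$ with a three-dimensional Bessel process driven by the Brownian motion $W$ of \eqref{eq-sde}.

\begin{lem}\label{compare}
Fix $s>0$, and let $R$ be the positive solution of
\[
R(t)=X(s)+W(t)-W(s)+\int_s^t\frac{du}{R(u)},\qquad t\ge s.
\]
Given $\cH_s$, the process $R(s+\cdot)$ is a $\BES^{X(s)}(3)$. Almost surely,
\[
R(t)\le X(t)\le R(t)+\frac ts\,X(s)\qquad\text{for all }t\ge s.
\]
\end{lem}

\begin{proof}
The first assertion holds because the Bessel equation has a unique strong solution and $W(s+\cdot)-W(s)$ is independent of $\cH_s$. The difference $\Delta=X-R$ is locally absolutely continuous, with $\Delta(s)=0$ and $\Delta'=1/\rho-1/R$ almost everywhere.

Where $\Delta<0$ we have $\rho\le X<R$, and so $\Delta'>0$. Hence $\Delta\ge0$ throughout. Where $\Delta>K$ we have $\rho\ge X-K>R$, and so $(\Delta-K)'<0$. Hence $\Delta\le K$ throughout. Since $K$ is concave and $K(0)=0$, we have $K(t)\le(t/s)K(s)\le(t/s)X(s)$.
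\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The event $\{X(s)\le\varepsilon\}$ belongs to $\cH_s$ and has positive probability. On it, Lemma \ref{compare} gives $0\le X(t)-R(t)\le\varepsilon t/s$ for all $t\ge s$, and $R$ starts in $(0,\varepsilon]$. This proves the weak convergence. The limit of the second moment follows from Minkowski's inequality and
\[
\bE[R(t)^2\mid\cH_s]=X(s)^2+3(t-s).
\]
For the five-dimensional process, $\bE[R_5(t)^2\mid R_5(s)]=R_5(s)^2+5(t-s)$.

(ii) By (i), there is a bounded measurable function $F$ with
\[
\bE F(X(1),X(2))\ne\bE F(R_5(1),R_5(2)).
\]
The scaling $f\mapsto\sqrt2f(\cdot/2)$ is ergodic for Wiener measure in every dimension. It commutes with the map $B\mapsto X$ and with taking the Euclidean norm. By the ergodic theorem, the averages
\[
\frac1n\sum_{j=1}^nF\big(2^{j/2}f(2^{-j}),\,2^{j/2}f(2^{1-j})\big)
\]
converge almost surely to different constants for $f=X$ and $f=R_5$. The limit depends only on $f|_{[0,t]}$, which proves singularity on $[0,t]$. The inverse scaling gives singularity on $[t,\infty)$.

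Let $\mW$ be Wiener measure on $C[s,t]$ with Lebesgue initial distribution, restricted to strictly positive paths. By Girsanov's theorem, the law of $R_5|_{[s,t]}$ is equivalent to $\mW$. We show that the same holds for $X$.

Condition on $\Pi_{>\mu}$. By Theorem \ref{chains} and \eqref{nu2}, the law of $X|_{[s,t]}$ on the event $\{\sigma_\mu<s,\ t<\sigma_\lambda\}$ is absolutely continuous with respect to $\mW$. These events increase to an event of probability one as $\mu\uparrow\infty$ and $\lambda\downarrow0$.

Conversely, fix $\varepsilon>0$. The event $\{G_s<s,\ D_s>t,\ K(t)\le\varepsilon\}$ has positive probability: we have $\bP[X(s)\le\varepsilon s/t]>0$, and $\bP[D_s>t\mid\cH_s]>0$ by Theorem \ref{sde}. On this event, given $K$, the path $X|_{[s,t]}$ is an affine function plus an interior portion of a Brownian excursion. Its law is therefore equivalent to the restriction of $\mW$ to paths strictly above $K$. So every null set for $X|_{[s,t]}$ is $\mW$-null within the paths whose minimum exceeds $\varepsilon$. Now let $\varepsilon\downarrow0$.
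\end{proof}

We turn to the Markov property. Fix $c\ne0$ and put
\[
Z:=cK-B=Y+(c-1)K,\qquad\delta(t):=\frac1{\rho(t)}+(c-2)K'(t).
\]
By \eqref{eq-sde}, $dZ=dW+\delta\,dt$. The variable $\delta(1)$ is integrable, and $K'(1)\le X(1)$ has moments of all orders.

The plan is as follows. Away from the vertices, $\delta$ is a local martingale. If $Z$ were Markov, its drift as a function of time and position would then solve Burgers' equation. The next lemma shows that it does not. The differential expression in \eqref{burgers} is the reciprocal characteristic of Clark \cite{clark}.

\begin{lem}\label{drift}
The variable $Z(1)$ has a smooth positive density $p$ on $(0,\infty)$. Put
\[
\psi(z):=\frac12\Big(z+\frac{p'(z)}{p(z)}\Big),\qquad\beta(t,z):=t^{-1/2}\psi(z/\sqrt t).
\]
Then $\bE[\delta(t)\mid Z(t)]=\beta(t,Z(t))$ on $\{Z(t)>0\}$. The function
\begin{equation}\label{burgers}
\Lambda(z):=\big(\partial_t\beta+\beta\,\partial_z\beta+\tfrac12\partial_z^2\beta\big)(1,z)
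\end{equation}
is not identically zero on $(0,\infty)$.
\end{lem}

\begin{proof}
By \eqref{f3}, the pair $(K(1),Y(1))$ has density $4ky(k+y)\phi(k+y)$ on $(0,\infty)^2$. Let $z>0$, and integrate along the line $y+(c-1)k=z$. For $c>1$, the substitution $k=zv/(c-1)$ gives
\begin{equation}\label{p1}
p(z)=\frac{4z^4}{(c-1)^2}\int_0^1v(1-v)\,\ell(v)\,\phi(z\ell(v))\,dv,\qquad\ell(v):=1-v+\frac v{c-1}.
\end{equation}
For $c\le1$, the substitution $w=k+y$ and an integration by parts give
\begin{equation}\label{p2}
\begin{split}
p(z)&=\frac4{(2-c)^3}\int_z^\infty(w-z)\big(z+(1-c)w\big)\,w\phi(w)\,dw\\
&=\frac4{(2-c)^3}\big(cz\bar\Phi(z)+2(1-c)\phi(z)\big).
\end{split}
\end{equation}
In both cases $p$ is smooth and positive.

Let $f$ be smooth, with $f'$ compactly supported in $(0,\infty)$. By It\^o's formula and scaling, differentiating $\bE f(Z(t))=\bE f(\sqrt t\,Z(1))$ at $t=1$ gives
\[
\bE\big[\delta(1)f'(Z(1))\big]=\tfrac12\,\bE\big[Z(1)f'(Z(1))-f''(Z(1))\big]=\bE\big[\psi(Z(1))f'(Z(1))\big].
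\]
This identifies the conditional expectation for $t=1$, and scaling gives it for all $t$.

Direct differentiation shows that $2\Lambda=(\psi'+\psi^2-z\psi)'$. So we must show that $\psi'+\psi^2-z\psi$ is not constant.

If $c>1$, then by \eqref{p1} the function $\psi(z)-2/z$ extends smoothly to $z=0$. Hence $\psi'+\psi^2-z\psi\sim2/z^2$ as $z\downarrow0$.

If $c\le1$, note that
\[
\frac{z\bar\Phi(z)}{\phi(z)}=\int_0^\infty e^{-v-v^2/(2z^2)}\,dv.
\]
This is a smooth function of $z^{-2}\in[0,\infty)$, equal to $1-z^{-2}+O(z^{-4})$ as $z\to\infty$. Since $\psi=\frac12(\log(p/\phi))'$, formula \eqref{p2} gives
\[
\psi(z)=\frac c{2-c}\,z^{-3}+O(z^{-5}),\qquad\psi'(z)=O(z^{-4}).
\]
Hence $\psi'+\psi^2-z\psi\sim-\frac c{2-c}z^{-2}$ as $z\to\infty$. Since $c\ne0$, this function is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonmarkov}]
Suppose that $Z$ is Markov on $J$. By scaling we may assume that $[r,r']\subset J$ with $r<1<r'$. Let $\cF_t:=\sigma\{Z(u):r\le u\le t\}\subset\cH_t$.

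\emph{Step 1: the drift given the past.} Fix $t\in[r,r')$. Almost surely $t$ is not a vertex, so $1/\rho(u)\to1/\rho(t)$ and $K'(u)\to K'(t)$ as $u\downarrow t$. By scaling, the means of these nonnegative variables converge too. Scheff\'e's lemma gives $\delta(u)\to\delta(t)$ in $L^1$. Hence
\[
h^{-1}\,\bE[Z(t+h)-Z(t)\mid\cF_t]\longrightarrow\bE[\delta(t)\mid\cF_t]\quad\text{in }L^1\text{ as }h\downarrow0.
\]
By the Markov property, the left side is a function of $Z(t)$. So Lemma \ref{drift} gives
\begin{equation}\label{projection}
\bE[\delta(t)\mid\cF_t]=\beta(t,Z(t))\quad\text{on }\{Z(t)>0\}.
\end{equation}

\emph{Step 2: an event that excludes vertices.} Choose $z_0>0$ with $\Lambda(z_0)\ne0$. Choose a nonempty open interval $H\subset(3z_0/4,5z_0/4)$ on which $\Lambda$ has a constant strict sign. Let $A_0$ be the whole probability space if $c\le1$, and $A_0:=\{Z(r)\le rz_0/(4r')\}$ if $c>1$. On $A_0$,
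\begin{equation}\label{barrier}
(c-1)K(u)\le z_0/4\qquad\text{for }r\le u\le r'.
\end{equation}
This is trivial for $c\le1$. For $c>1$ it follows from $K(u)\le(u/r)K(r)$ and $(c-1)K(r)\le Z(r)$.

The event $A:=A_0\cap\{Z(1)\in H\}$ belongs to $\cF_1$, and we claim that $\bP[A]>0$. For $c\le1$ this holds because $p>0$. For $c>1$ we have $\bP[A_0]>0$ for the same reason. By Theorem \ref{sde}, given $\cH_r$, the process $Z$ evolves after time $r$ as a $\BES(3)$ plus an affine function, until it meets the line
\[
u\mapsto(c-1)\big(I(r)+uK'(r)\big).
\]
On $A_0$ this line stays below $z_0/4$ on $[r,1]$. So with positive conditional probability $Z$ avoids the line and satisfies $Z(1)\in H$.

\emph{Step 3: the contradiction.} Let
\[
\tau:=\inf\{u\ge1:|Z(u)-z_0|\ge z_0/2\},\qquad\tau_h:=\tau\wedge(1+h),\quad0<h<r'-1.
\]
On $A$, the bound \eqref{barrier} gives $\rho\ge Y\ge z_0/4$ throughout $[1,\tau_h]$. This interval therefore contains no vertex. On it $K'$ is constant and $d\rho=dW+dt/\rho$, so that $d(1/\rho)=-\rho^{-2}\,dW$. Consequently
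\begin{equation}\label{mart}
\bE[\delta(\tau_h);A]=\bE[\delta(1);A].
\end{equation}
On the same interval $|\delta|\le C:=4/z_0+|c-2|K'(1)$, and $C$ has moments of all orders. On $A\cap\{\tau\le1+h\}$, either $hC\ge z_0/8$, or $|W-W(1)|$ reaches $z_0/8$ during $[1,1+h]$. So this event has probability $O(h^4)$. By the Cauchy--Schwarz inequality, it contributes $O(h^2)$ to $\bE[\delta(\tau_h);A]$. It also contributes $O(h^2)$ to $\bE[\beta(\tau_h,Z(\tau_h));A]$, whose integrand is bounded.

The event $A\cap\{\tau>1+h\}$ belongs to $\cF_{1+h}$. Applying \eqref{projection} at times $1$ and $1+h$, we deduce from \eqref{mart} that
\[
\bE\big[\beta(\tau_h,Z(\tau_h))-\beta(1,Z(1));A\big]=O(h^2).
\]
By It\^o's formula, the left side equals
\[
\bE\Big[\int_1^{\tau_h}\big(\partial_t\beta+\delta(u)\,\partial_z\beta+\tfrac12\partial_z^2\beta\big)(u,Z(u))\,du\,;\,A\Big].
\]
Divide by $h$ and let $h\downarrow0$. Dominated convergence and \eqref{projection} at time $1$ give $\bE[\Lambda(Z(1));A]=0$. This is impossible, because $\bP[A]>0$ and $\Lambda$ has a strict sign on $H$.
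\end{proof}

\begin{proof}[Proof of Proposition \ref{theta}]
The Poisson point process can be obtained by thinning a finite superposition of copies of $\Pi$. So its pieces concatenate to a continuous path started at $0$, and this path is defined for all times because the lengths have infinite sum. Let $K_\theta$ be the concatenation of the chords, and define $I_\theta$ and $Y_\theta=X_\theta-K_\theta$ as before. The measure $\nu$ is invariant under Brownian scaling, so it is enough to find the law at time $1$.

Let $\sigma_a$ be the total length of the pieces with slope greater than $a$, and let $b_a:=K_\theta(\sigma_a)-a\sigma_a$. For $\theta=1$, Williams' decomposition \cite{wil} says that $b_a$ is exponential with rate $2a$, and that given $b_a=b$ the time $\sigma_a$ has density $f_{a,b}$. Both variables are sums over the pieces. Hence, for every $\theta$ and all $\alpha,\kappa\ge0$,
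\[
\bE\,e^{-\alpha\sigma_a-\kappa b_a}=\Big(\frac{2a}{a+\kappa+\sqrt{a^2+2\alpha}}\Big)^{\theta}.
\]
So $b_a$ is gamma with shape $\theta$ and rate $2a$, and the conditional density of $\sigma_a$ is still $f_{a,b}$.

By Lemma \ref{restrict}, a $\BES^0(3)$ process $R$ satisfies $\bP[T_a>u\mid R(u)=x]=(1-au/x)_+$. Therefore
\[
\bP[T_a>u,\ R(u)-au\in dy]=2(y+au)\,e^{-2ay}f_{a,y}(u)\,dy.
\]
Formula \eqref{mecke} holds with an extra factor $\theta$. It shows that $(K_\theta'(1),I_\theta(1),Y_\theta(1))$ has density
\[
\frac\theta a\cdot\frac{(2a)^\theta b^{\theta-1}e^{-2ab}}{\Gamma(\theta)}\int_0^1f_{a,b}(1-u)\,2(y+au)\,e^{-2ay}f_{a,y}(u)\,du.
\]
Taking Laplace transforms, one checks that
\begin{align*}
\int_0^1f_{a,b}(1-u)f_{a,y}(u)\,du&=f_{a,b+y}(1),\\
\int_0^1uf_{a,b}(1-u)f_{a,y}(u)\,du&=\frac y{b+y}\,f_{a,b+y}(1).
\end{align*}
The density therefore equals
\[
\frac{4\theta\,(2ab)^{\theta-1}}{\Gamma(\theta)}\;y(a+b+y)\,\phi(a+b+y),
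\]
which reduces to \eqref{f3} for $\theta=1$. Integrating over $a+b+y=z$ gives a constant multiple of $z^{2\theta+2}\phi(z)$. So $X_\theta(1)\ed\chi_{3+2\theta}$.

The proofs of Theorem \ref{sde}, Lemma \ref{compare} and Theorem \ref{main}(i) apply to $X_\theta$ with one change: each $U_i$ is replaced by $U_i^{1/\theta}$. The only Bessel process with the marginals of $X_\theta$ has dimension $3+2\theta$, and for it the limiting conditional second moment is $(3+2\theta)(t-s)\ne3(t-s)$.
\end{proof}

\begin{remark}
For $c=2$, Lemma \ref{drift} reads
\[
\bE\Big[\frac1{X(t)-K(G_t)}\;\Big|\;X(t)=z\Big]=\frac2z.
\]
This is the content of the generator computation in \cite[Proposition 4.1]{op}. It says that $R_5$ is the Markovian projection of $X$ in the sense of Gy\"ongy \cite{gyongy}. The processes $X_\theta$ are thus Bessel analogues of the ``fake'' Brownian motions discussed in \cite{blps}, and there is one for every dimension greater than three.

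It is noted in \cite[Remark 4.2]{op} that the conjecture is equivalent to a statement about bridges: a standard Brownian bridge reflected in its concave majorant should be a five-dimensional Bessel bridge. By Theorem \ref{main}, that statement is false as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{abramevans}
J.~Abramson and S.~N. Evans.
Lipschitz minorants of Brownian motion and L\'evy processes.
\emph{Probab. Theory Related Fields}, 158:809--857, 2014.

\bibitem{apru}
J.~Abramson, J.~Pitman, N.~Ross, and G.~Uribe~Bravo.
Convex minorants of random walks and L\'evy processes.
\emph{Electron. Commun. Probab.}, 16:423--434, 2011.

\bibitem{blps}
M.~Beiglb\"ock, G.~Lowther, G.~Pammer, and W.~Schachermayer.
Faking Brownian motion with continuous Markov martingales.
arXiv:2109.12927, 2021.

\bibitem{cd01}
C.~Carolan and R.~Dykstra.
Marginal densities of the least concave majorant of Brownian motion.
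\emph{Ann. Statist.}, 29:1732--1750, 2001.

\bibitem{cin92}
E.~\c{C}inlar.
Sunset over Brownistan.
\emph{Stochastic Process. Appl.}, 40:45--53, 1992.

\bibitem{clark}
J.~M.~C. Clark.
A local characterization of reciprocal diffusions.
In \emph{Applied Stochastic Analysis}, pages 45--59. Gordon and Breach, 1991.

\bibitem{gro83}
P.~Groeneboom.
The concave majorant of Brownian motion.
\emph{Ann. Probab.}, 11:1016--1027, 1983.

\bibitem{gyongy}
I.~Gy\"ongy.
Mimicking the one-dimensional marginal distributions of processes having an It\^o differential.
\emph{Probab. Theory Related Fields}, 71:501--516, 1986.

\bibitem{lastpenrose}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2018.

\bibitem{leuridan}
C.~Leuridan.
Selecting Brownian local maxima using slopes.
arXiv:2612.02059, 2026.

\bibitem{mo}
H.~Matsumoto and Y.~Ogura.
Markov or non-Markov property of $cM-X$ processes.
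\emph{J. Math. Soc. Japan}, 56:519--540, 2004.

\bibitem{op}
M.~Ouaki and J.~Pitman.
Markovian structure in the concave majorant of Brownian motion.
\emph{Electron. J. Probab.}, 27:1--21, 2022.
Statement numbers refer to arXiv:2105.11042.

\bibitem{pit75}
J.~Pitman.
One-dimensional Brownian motion and the three-dimensional Bessel process.
\emph{Adv. in Appl. Probab.}, 7:511--526, 1975.

\bibitem{pit83}
J.~Pitman.
Remarks on the convex minorant of Brownian motion.
In \emph{Seminar on Stochastic Processes, 1982}, pages 219--227. Birkh\"auser, 1983.

\bibitem{pitmanross}
J.~Pitman and N.~Ross.
The greatest convex minorant of Brownian motion, meander, and bridge.
\emph{Probab. Theory Related Fields}, 153:771--807, 2012.

\bibitem{pitmanyor}
J.~Pitman and M.~Yor.
Decomposition at the maximum for excursions and bridges of one-dimensional diffusions.
In \emph{It\^o's Stochastic Calculus and Probability Theory}, pages 293--310. Springer, 1996.

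\bibitem{revuzyor}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
Springer, third edition, 1999.

\bibitem{wil}
D.~Williams.
Path decomposition and continuity of local time for one-dimensional diffusions, I.
\emph{Proc. London Math. Soc. (3)}, 28:738--768, 1974.

\end{thebibliography}
\end{document}
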